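\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\but}{\widetilde{\mathbf{u}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\lamt}{\tilde{\lambda}}
\newcommand{\Alin}{\mathcal{A}_{\rm lin}}
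\newcommand{\Asub}{\mathcal{A}_{\rm sub}}
\DeclareMathOperator{\dist}{dist}

\title{Why Does $MAM^*$ Work? A Short Proof of the One-Pass Sparse Eigenvector Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boahen, Brugiapaglia, Chou, Iwen and Krahmer showed that the leading eigenvectors of an approximately low-rank matrix $A$ can be sparsely approximated by decoding the eigenvectors of a small sketch $MAM^*$. We give a short proof of both of their main theorems. After the spectrum of $A$ is capped at the last eigenvalue of interest, a single identity compares each eigenvector of the sketch with the corresponding measurement $M\bu_j$, and a single norm estimate replaces the separate embedding conditions on the head and tail of $A$. The argument needs no induction and no geometric decay. In the original setting it lowers the sketching error of the $j^{\rm th}$ eigenvector from $\OO(\sqrt{\epsilon}\,q^{1-j})$ to $\OO(\epsilon)$. We also make explicit a gap condition at the last index, which the original proof uses and which cannot be omitted.
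\end{abstract}

\section{Introduction}

When a matrix $A\in\CC^{N\times N}$ is too large to be stored or read twice, its eigenvectors must be inferred from a summary. The $MAM^*$ method of Boahen, Brugiapaglia, Chou, Iwen and Krahmer \cite{MAM} keeps only the $m\times m$ sketch $MAM^*$, where $M$ is a compressive sensing matrix, and passes the eigenvectors of this sketch to a sparse recovery algorithm. The main work in its analysis is to show that those eigenvectors are close to the images under $M$ of the eigenvectors of $A$. This paper does so in less than a page.

We first discuss related work, then recall the method and state the results.

\subsection{Literature Review and Motivation}

The only earlier proof of the $MAM^*$ guarantees that we know of is the one in \cite{MAM}. It compares three sequences of eigenvalues and weights, bounds the diagonal entries of an auxiliary unitary matrix by induction, and solves the two resulting recursions by two further inductions. Each eigenvector inherits the errors of its predecessors, so the final bound grows exponentially with the index.

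The closest precedent for our approach is the sketched SVD of Gilbert, Park and Wakin \cite{GPW}. They use relative perturbation theory (see, e.g., \cite{EI}) to compare the singular values and right singular vectors of $X$ and $MX$ when $X$ has exactly low rank. Here $X=A^{1/2}$ may have full rank, and the left singular vectors are needed. Dividing an eigenvector equation by a spectral gap is the idea behind the Davis--Kahan theorem \cite{DK}, and weighted measures of a perturbation are developed in \cite{JW,Wahl}. Our auxiliary vector $\bz$ is a reweighting of the Nystr\"om extension \cite{WS} of an eigenvector of the sketch. That extension was recently analyzed for column sampling in \cite{BMR,MW}.

Our condition on $M$ is a variant of regularized spectral approximation, which is a form of approximate matrix multiplication at bounded stable rank \cite{CNW}. Chenakkod and Derezi\'nski \cite{CD} use such a condition to analyze range finders. We verify it by two familiar techniques: flattening followed by sampling for Hadamard matrices \cite{AC,TroppSRHT}, and a moment bound for a quadratic form in random signs for code-based matrices (compare \cite{KN}). Our contribution is to combine these ideas into a direct proof. None of the results just mentioned is assumed.

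\subsection{The $MAM^*$ Method}

Let $N\ge2$, let $A\in\CC^{N\times N}$ be Hermitian and positive semidefinite (PSD), and let $M\in\CC^{m\times N}$. Fix orthonormal eigendecompositions
\[
A=\sum_{k=1}^N\lambda_k\bu_k\bu_k^*,\qquad MAM^*=\sum_{k=1}^m\lamt_k\but_k\but_k^*,
\]
with the eigenvalues in nonincreasing order. The sketch is linear in $A$, so it can be accumulated in one pass. The method outputs $\mathcal{A}(\but_1),\dots,\mathcal{A}(\but_\ell)$, where the decoder $\mathcal{A}$ knows $M$ but not $A$.

We use the same two measurement matrices as \cite{MAM}. In both, $D={\rm diag}(\xi_1,\dots,\xi_N)$ consists of independent uniform signs. The first is
\begin{equation}\label{eq:Mlin}
M=\sqrt{N/m}\,RHD,
\end{equation}
where $H$ is the orthogonal Walsh--Hadamard matrix and $R$ selects $m$ coordinates independently and uniformly. For this matrix we pad with zeros so that $N$ is a power of $2$.

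The second depends on an integer $t\ge2$. Put $K=t\lceil\log_tN\rceil$ and $b=1+\lceil\log_2N\rceil$, and choose a prime $P\in[K,2K]$. For $i\in[N]:=\{1,\dots,N\}$, let $g_i$ be the polynomial over $\mathbb{F}_P$ whose coefficients are the base-$P$ digits of $i-1$. Column $i$ of DeVore's matrix $W\in\{0,1\}^{KP\times N}$ \cite{DeVore} is the indicator of $\{(x,g_i(x)):0\le x<K\}$. It has $K$ ones, of which at most $\lfloor\log_KN\rfloor\le K/t$ are shared with any other column. Column $i$ of $B\in\{0,1\}^{2b\times N}$ lists a $1$, the binary digits of $i-1$, and then the complements of these $b$ bits. With $\odot$ denoting the columnwise Kronecker product, set
\begin{equation}\label{eq:Msub}
M=(Kb)^{-1/2}(W\odot B)D,\qquad m=2bKP=\OO(t^2\log^3N).
\end{equation}

\subsection{Main Results and Contributions}

We write $\|\cdot\|$ for the operator norm, $(\bx)_s$ for a best $s$-term approximation of $\bx$, and
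$\dist(\bx,\by):=\min_{\phi}\|\ee^{\ii\phi}\bx-\by\|_2$.
Throughout, $s\in[N]$, $1\le\ell\le r\le N$ and $\epsilon,p,\eta\in(0,1)$, and we assume that
\begin{equation}\label{eq:tail}
\lambda_\ell>0\qquad\text{and}\qquad \|A_{\setminus r}\|_*:=\sum_{k>r}\lambda_k\le r\lambda_\ell .
\end{equation}
The \emph{relative gap} at $j\in[\ell]$ is
\[
\gamma_j:=\min_{k\ne j}\frac{|\lambda_j-\lambda_k|}{\max\{\lambda_j,\lambda_k\}}\in[0,1].
\]

\begin{theorem}\label{thm:lin}
There are absolute constants $C,c'$ and a decoder $\Alin$ with the following property. Let $M$ be as in \eqref{eq:Mlin}, with
\[
N\ge m\ge C\max\left\{s\ln^4(6N/p),\ r\epsilon^{-2}\ln^2(6N/p)\right\}.
\]
With probability at least $1-p$, every $j\in[\ell]$ with $\gamma_j>0$ satisfies
\[
\dist\big(\bu_j,\Alin(\but_j)\big)<c'\max\left\{\eta,\ \frac{\|\bu_j-(\bu_j)_s\|_1}{\sqrt s}+\frac{\epsilon}{\gamma_j}\right\}.
\]
Given $MAM^*$, the $\ell$ outputs take $\OO(m^3+\ell N\log N\log(1/\eta))$ time and $\OO(N)$ memory besides the array holding the sketch.
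\end{theorem}

The second theorem involves the flatness constant of \cite{MAM}. Choose $\phi_j$ to minimize the $\ell_2$-norm of $\bn_j:=\but_j-\ee^{\ii\phi_j}M\bu_j$ and, reading $0/0$ as $1$, put
\[
\beta^A_M:=7\sqrt{sKb}\,\max_{j\in[\ell]}\frac{\|\bn_j\|_\infty}{\|\bn_j\|_2}.
\]

\begin{theorem}\label{thm:sub}
Let $M$ be as in \eqref{eq:Msub}, with $t\ge\max\{4s,\,8r\ln(8/p)/\epsilon\}$. There is a decoder $\Asub$ such that, with probability at least $1-p$, every $j\in[\ell]$ with $\gamma_j>0$ satisfies
\[
\dist\big(\bu_j,\Asub(\but_j)\big)<\|\bu_j-(\bu_j)_{2s}\|_2+6\sqrt2\left(\frac{\|\bu_j-(\bu_j)_s\|_1}{\sqrt s}+\beta^A_M\frac{\epsilon}{\gamma_j}\right).
\]
Given $MAM^*$, the $\ell$ outputs take $\OO(m^3)$ time.
\end{theorem}

Theorems 1.1 and 1.3 of \cite{MAM} are the case of geometric decay.

\begin{corollary}\label{cor:orig}
Let $q\in(0,1/3)$, $c>0$ and $\epsilon<1/20$. Suppose that $\lambda_j=cq^j$ for $j\in[\ell]$ and that $\|A_{\setminus r}\|_*\le\epsilon\lambda_\ell$. Then Theorems~\ref{thm:lin} and~\ref{thm:sub} apply with
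\[
m=\OO\!\left(\max\Big\{s,\frac r{\epsilon^2}\Big\}\log^4\frac{N}{p\epsilon^2}\right)
\quad\text{and}\quad
m=\OO\!\left(\max\Big\{s^2,\frac{r^2}{\epsilon^2}\Big\}\log^5\frac Np\right),
\]
respectively. Their bounds hold with $\sqrt\epsilon\,q^{1-j}$ in place of $\epsilon/\gamma_j$ for all $j<\ell$. They also hold for $j=\ell$ if $\ell=r$ or $\lambda_{\ell+1}\le\frac34\lambda_\ell$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:tail} holds. The first sketch size is large enough for Theorem~\ref{thm:lin}. The second comes from the admissible value $t=\max\{4s,512r\lceil\ln(231N/p)\rceil/\epsilon\}$ used in \cite{MAM}, rounded up if necessary. In all the listed cases $\gamma_j\ge1/4$, so $\epsilon/\gamma_j\le4\epsilon<\sqrt\epsilon\le\sqrt\epsilon\,q^{1-j}$.
\end{proof}

\begin{remark}[On the last index]
The statements in \cite{MAM} include $j=\ell<r$ without a gap below $\lambda_\ell$. Their proof, however, presupposes $\lambda_{\ell+1}\le q\lambda_\ell$ when it bounds the $\ell^{\rm th}$ gap of the sketch \cite[Section 3.2]{MAM}. Some such condition is necessary. Take $\ell=2$, $r=3$, $s=1$, $p<1/2$, $N$ large, and $A={\rm diag}(q,q^2,q^2,0,\dots,0)$. Both coordinate vectors $\be_2$ and $\be_3$ are valid choices of $\bu_2$. Without a gap condition, \cite[Theorem 1.1]{MAM} would place one output within $c'\max\{\eta,\sqrt\epsilon/q\}$ of both with positive probability. This is impossible for small $\epsilon$ and $\eta$, since $\dist(\be_2,\be_3)=\sqrt2$. The condition in Corollary~\ref{cor:orig} is weaker than the one implicit in \cite{MAM}, and Theorems~\ref{thm:lin} and~\ref{thm:sub} give a bound for every positive gap.
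\end{remark}

\subsubsection{The Proof Framework}

Section~\ref{sec:values} defines one Hermitian matrix $\Delta$ and locates the top eigenvalues of the sketch when $\|\Delta\|\le\epsilon$. Section~\ref{sec:vectors} deduces that $\but_j\approx M\bu_j$. Together they replace Sections 2 and 3 of \cite{MAM}, and they use only the min--max principle. Section~\ref{sec:CS} checks that $\|\Delta\|\le\epsilon$ for both measurement matrices and supplies the decoders. Section~\ref{sec:proofs} assembles the pieces.

Four standard results are quoted in Section~\ref{sec:CS}: Bonami's inequality, the matrix Bernstein inequality, the restricted isometry property of subsampled Hadamard matrices, and the guarantee for CoSaMP. The last two are also quoted in \cite{MAM}. The first two take the place of the fast embedding theorems, the covering argument, and the passage from restricted isometries to Johnson--Lindenstrauss maps used there.

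\section{Eigenvalue Preliminaries}\label{sec:values}

Define
\[
T:=\sum_{k=1}^N\max\{\lambda_k,\lambda_\ell\}\,\bu_k\bu_k^*,\qquad S:=(AT^{-1})^{1/2},\qquad \Delta:=S(M^*M-I)S .
\]
The matrices $A$, $S$ and $T$ commute, and $S^2$ has the capped eigenvalues $\min\{1,\lambda_k/\lambda_\ell\}$. Together with \eqref{eq:tail}, this gives
\begin{equation}\label{eq:S}
\|S\|=1,\qquad \|S\|_F^2\le2r,\qquad S\bu_j=\bu_j\quad\text{for }j\in[\ell].
\end{equation}

\begin{lemma}\label{lem:values}
If $\|\Delta\|\le\epsilon$, then $|\lamt_j-\lambda_j|\le\epsilon\lambda_j$ for all $j\in[\ell]$.
\end{lemma}

\begin{proof}
The sketch has the same nonzero eigenvalues as $A^{1/2}M^*MA^{1/2}=A+T^{1/2}\Delta T^{1/2}$, which lies between $A-\epsilon T$ and $A+\epsilon T$ in the PSD order. The functions $x\mapsto x\pm\epsilon\max\{x,\lambda_\ell\}$ are increasing, so the $j^{\rm th}$ largest eigenvalue of $A\pm\epsilon T$ is $(1\pm\epsilon)\lambda_j>0$. The min--max principle gives the claim.
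\end{proof}

\section{The Eigenvectors of $MAM^*$ as Compressive Measurements}\label{sec:vectors}

\begin{theorem}\label{thm:vectors}
If $\|\Delta\|\le\epsilon$, then $\dist(\but_j,M\bu_j)<7\epsilon/\gamma_j$ for all $j\in[\ell]$ with $\gamma_j>0$.
\end{theorem}

\begin{proof}
Since $(MS)^*MS=S^2+\Delta$, \eqref{eq:S} gives $\|MS\|\le\sqrt2$ and $\big|\|M\bu_j\|_2-1\big|\le\epsilon$. In particular $\dist(\but_j,M\bu_j)^2\le1+\|MS\bu_j\|_2^2\le3<(7/4)^2$, so we may assume that $\epsilon\le\gamma_j/4$.

Let $\bz:=\lamt_j^{-1}TSM^*\but_j$. Because $STS=A$, we have $MS\bz=\but_j$, and therefore
\begin{equation}\label{eq:key}
\Delta\bz=SM^*\but_j-S^2\bz=T^{-1}(\lamt_jI-A)\,\bz .
\end{equation}
The matrix on the right is diagonal in the basis $(\bu_k)$. By Lemma~\ref{lem:values}, its entry at any $k\ne j$ has modulus
\[
\frac{|\lamt_j-\lambda_k|}{\max\{\lambda_k,\lambda_\ell\}}\ge\frac{|\lambda_j-\lambda_k|-\epsilon\lambda_j}{\max\{\lambda_k,\lambda_j\}}\ge\gamma_j-\epsilon .
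\]
Write $\bz=a\bu_j+\bh$ with $\bh\perp\bu_j$, choosing the phase of $\but_j$ so that $a\ge0$. Then \eqref{eq:key} yields
\[
(\gamma_j-\epsilon)\|\bh\|_2\le\|\Delta\bz\|_2\le\epsilon\,(a+\|\bh\|_2).
\]
Hence $\|\bh\|_2\le2a\epsilon/\gamma_j$, and $a>0$ because $\bz\ne0$. Applying $MS$ to $\bz/a=\bu_j+\bh/a$ gives
\[
\|\but_j/a-M\bu_j\|_2\le\rho:=2\sqrt2\,\epsilon/\gamma_j .
\]
It follows that $\|\but_j-\but_j/a\|_2=\big|1-\|\but_j/a\|_2\big|\le\rho+\epsilon$. Thus
\[
\|\but_j-M\bu_j\|_2\le2\rho+\epsilon\le(4\sqrt2+1)\,\epsilon/\gamma_j<7\epsilon/\gamma_j.\qedhere
\]
\end{proof}

\section{Applicable Compressive Sensing Algorithms}\label{sec:CS}

Bonami's inequality \cite[Theorem 9.21]{OD} states that a real polynomial $g$ of degree at most $d$ in independent uniform signs satisfies $\|g\|_{L^\tau}\le(\tau-1)^{d/2}\|g\|_{L^2}$ for $\tau\ge2$. Let $X$ be a vector or matrix whose entries have real and imaginary parts of this form. The triangle inequality bounds the $L^{\tau/2}$-norm of $\|X\|_F^2$ by $\tau^d\,\EE\|X\|_F^2$, so Markov's inequality gives
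\begin{equation}\label{eq:bonami}
\PP\left(\|X\|_F^2>\ee^2\tau^d\,\EE\|X\|_F^2\right)\le\ee^{-\tau}\qquad(\tau\ge2).
\end{equation}
We use this with $d=1$ for the first measurement matrix and with $d=2$ for the second.

\subsection{Linear-Time Recovery}

We need the following case of the matrix Bernstein inequality \cite[Theorem 1.4]{TroppUF}. If $Y_1,\dots,Y_m$ are independent centered Hermitian $N\times N$ matrices with $\|Y_i\|\le L$ and $\|\EE Y_i^2\|\le L$, then for $\epsilon\in(0,1)$,
\begin{equation}\label{eq:bernstein}
\PP\Big(\Big\|\frac1m\sum_{i=1}^mY_i\Big\|>\epsilon\Big)\le2N\ee^{-m\epsilon^2/(3L)}.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $M$ be as in \eqref{eq:Mlin} and $\tau=\ln(6N/p)$. If $m\ge45r\tau^2/\epsilon^2$, then $\|\Delta\|\le\epsilon$ with probability at least $1-p/2$.
\end{lemma}

\begin{proof}
Let $\bx_1,\dots,\bx_N$ be the columns of $\sqrt N\,SDH^*$. Each is a sum of the columns of $S$ with independent signs, so $\EE\|\bx_i\|_2^2=\|S\|_F^2\le2r$. By \eqref{eq:bonami}, all of them satisfy $\|\bx_i\|_2^2\le L:=2\ee^2r\tau$, except with probability $N\ee^{-\tau}=p/6$.

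Fix such a $D$. Then $\Delta$ is the average of $m$ independent copies of $Y=\bx_i\bx_i^*-S^2$, with $i$ uniform in $[N]$. Since $\frac1N\sum_i\bx_i\bx_i^*=S^2$, we have $\EE Y=0$, $-I\preceq Y\preceq LI$ and $\EE Y^2\preceq LS^2\preceq LI$. By \eqref{eq:bernstein} and $6\ee^2<45$, the event $\|\Delta\|>\epsilon$ has probability at most $2N\ee^{-\tau}=p/3$.
\end{proof}

Recall that $M$ has the \emph{restricted isometry property} (RIP) of order $(k,\delta)$ if $\big|\|M\bx\|_2^2-\|\bx\|_2^2\big|\le\delta\|\bx\|_2^2$ for all $k$-sparse $\bx\in\CC^N$. The decoder comes from the following two published results.

\begin{theorem}\label{thm:cosamp}
There are absolute constants $C',c''$ for which the following hold.
\begin{enumerate}
\item {\rm\cite[Theorem 12.32]{FR}} If $N\ge m\ge C's\ln^4(6N/p)$, then $\sqrt{N/m}\,RH$ has the RIP of order $(8s,0.1)$ with probability at least $1-p/2$.
\item {\rm\cite[Theorem A]{NT}} If $M$ has the RIP of order $(8s,0.1)$, then CoSaMP with sparsity level $2s$, denoted $\Alin$, satisfies
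\[
\|\bx-\Alin(M\bx+\bn)\|_2\le c''\max\left\{\eta,\ \frac{\|\bx-(\bx)_s\|_1}{\sqrt s}+\|\bn\|_2\right\}
\]
for all unit vectors $\bx$ and all $\bn$. It uses $\OO(N)$ working memory, and it takes $\OO(N\log N\log(1/\eta))$ time if $M$ and $M^*$ can be applied in $\OO(N\log N)$ time.
\end{enumerate}
\end{theorem}

\subsection{Sublinear-Time Recovery}

\begin{lemma}\label{lem:sub}
Let $M$ be as in \eqref{eq:Msub} and $\tau=\ln(8/p)$. If $t\ge8r\tau/\epsilon$, then $\|\Delta\|\le\epsilon$ with probability at least $1-p$.
\end{lemma}

\begin{proof}
The Gram matrix $G$ of $(Kb)^{-1/2}(W\odot B)$ has unit diagonal, and its other entries lie in $[0,1/t]$. If $\bc_1,\dots,\bc_N$ are the columns of $S$, then
\[
\Delta=\sum_{i<k}\xi_i\xi_k\,G_{ik}\,(\bc_i\bc_k^*+\bc_k\bc_i^*).
\]
The products $\xi_i\xi_k$ are orthonormal, so
\[
\EE\|\Delta\|_F^2\le\frac4{t^2}\sum_{i<k}\|\bc_i\|_2^2\|\bc_k\|_2^2\le\frac{2\|S\|_F^4}{t^2}\le\frac{8r^2}{t^2}.
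\]
By \eqref{eq:bonami}, $\|\Delta\|\le\|\Delta\|_F\le\sqrt8\,\ee\,r\tau/t\le\epsilon$, except with probability $\ee^{-\tau}<p$.
\end{proof}

The decoder is the bit-testing and median algorithm of \cite{CM,BIS}. Its guarantee is known, and \cite{MAM} quotes it. We include the standard argument for completeness.

\begin{lemma}\label{lem:decoder}
If $t\ge4s$, there is a map $f$ with $2s$-sparse values, computable in $\OO(m^2)$ time, such that for all $\bx\in\CC^N$ and $\bn\in\CC^m$,
\[
\big\|\bx-f\big((W\odot B)\bx+\bn\big)\big\|_2\le\|\bx-(\bx)_{2s}\|_2+6\sqrt2\left(\frac{\|\bx-(\bx)_s\|_1}{\sqrt s}+\sqrt s\,\|\bn\|_\infty\right).
\]
\end{lemma}

\begin{proof}
View each row of $W$ as a subset of $[N]$, which each binary digit splits into two parts. The data contain noisy sums of $\bx$ over every row and over all of these parts. Each row nominates an index by choosing, digit by digit, the part whose measurement has larger modulus. For a nominee $i\in[N]$, let $v_i$ be the median of the measured sums over the $K$ rows containing $i$, with real and imaginary parts treated separately. Set $v_i=0$ for all other $i$, and output $(\bv)_{2s}$. Each of the at most $KP$ nominees costs $\OO(Kb)$ operations, for a total of $\OO(m^2)$.

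Put $\sigma=\|\bx-(\bx)_s\|_1$ and $\theta=\sigma/s+\|\bn\|_\infty$, and fix $i$. Any other index lies in at most $K/(4s)$ of the $K$ rows containing $i$. Hence at most $K/4$ of these rows contain another index from the support of $(\bx)_s$. The remaining indices other than $i$ contribute total $\ell_1$-mass at most $K\sigma/(4s)$ to these rows, so fewer than $K/4$ rows receive more than $\sigma/s$. Thus, in more than half of the rows containing $i$, each measurement is within $\theta$ of $x_i$ if it includes $i$, and within $\theta$ of $0$ otherwise. It follows that $i$ is nominated if $|x_i|>2\theta$, and that $|v_i-x_i|\le\sqrt2\,\theta$ if $i$ is nominated. Therefore $\|\bv-\bx\|_\infty\le2\theta$.

Let $\Omega$ and $J$ index the $\min\{2s,N\}$ largest entries of $\bv$ and $\bx$, respectively. For $i\in J\setminus\Omega$ and $k\in\Omega\setminus J$ we have $|x_i|\le|x_k|+4\theta$. Pairing off these two sets of equal size gives $\|\bx_{\Omega^c}\|_2\le\|\bx_{J^c}\|_2+4\theta\sqrt{2s}$. The error on $\Omega$ adds at most $2\theta\sqrt{2s}$.
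\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

Whenever $\|\Delta\|\le\epsilon$, Theorem~\ref{thm:vectors} gives
\begin{equation}\label{eq:noise}
\but_j=M(\ee^{\ii\phi_j}\bu_j)+\bn_j,\qquad\|\bn_j\|_2<7\epsilon/\gamma_j,
\end{equation}
for all $j\in[\ell]$ with $\gamma_j>0$. As in \cite{MAM}, we count $\OO(m^3)$ operations for diagonalizing the sketch. This can be done in place with $\OO(m)$ additional memory \cite{GVL}.

\subsection{Proof of Theorem~\ref{thm:lin}}

Take $C=\max\{45,C'\}$. Multiplication by $D$ preserves norms and supports. Hence, by Lemma~\ref{lem:lin} and part 1 of Theorem~\ref{thm:cosamp}, with probability at least $1-p$ we have $\|\Delta\|\le\epsilon$ and $M$ has the RIP of order $(8s,0.1)$. Applying part 2 of Theorem~\ref{thm:cosamp} to \eqref{eq:noise} proves the error bound with $c'=7c''$. The fast Walsh--Hadamard transform applies $M$ and $M^*$ in $\OO(N\log N)$ time, and each sparse output can overwrite the eigenvector it came from. The time and memory bounds follow. \qed

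\subsection{Proof of Theorem~\ref{thm:sub}}

Set $\Asub(\by):=Df(\sqrt{Kb}\,\by)$. By Lemma~\ref{lem:sub}, \eqref{eq:noise} holds with probability at least $1-p$. Apply Lemma~\ref{lem:decoder} with $\bx=\ee^{\ii\phi_j}D\bu_j$ and $\bn=\sqrt{Kb}\,\bn_j$. The entries of $\bx$ and $\bu_j$ have the same moduli, and
\[
\sqrt s\,\|\bn\|_\infty\le\tfrac17\,\beta^A_M\|\bn_j\|_2<\beta^A_M\,\epsilon/\gamma_j .
\]
Since $D$ is an isometry with $D^2=I$, this proves the error bound. The $\ell\le m$ evaluations of $f$ take $\OO(m^3)$ time. \qed

\section{Conclusion}

Both $MAM^*$ guarantees follow from the identity \eqref{eq:key} and the estimate $\|\Delta\|\le\epsilon$. Because each eigenvector is treated on its own, its sketching error depends only on its own relative gap and is linear in $\epsilon$. Capping the spectrum also allows a tail of size $r\lambda_\ell$ in place of $\epsilon\lambda_\ell$. To treat another measurement matrix with a noise-tolerant decoder, it suffices to bound $\|S(M^*M-I)S\|$ for a fixed contraction $S$ with $\|S\|_F^2\le2r$. We have not addressed the question, raised in \cite{MAM}, of bounding $\beta^A_M$.

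\begin{thebibliography}{99}
\small

\bibitem{AC} N.~Ailon and B.~Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.}, 39(1):302--322, 2009.

\bibitem{BIS} J.~Bailey, M.~A. Iwen, and C.~V. Spencer. On the design of deterministic matrices for fast recovery of Fourier compressible functions. \emph{SIAM J. Matrix Anal. Appl.}, 33(1):263--289, 2012.

\bibitem{BMR} R.~Bhattacharjee, C.~Musco, and D.~Rutkowski. Sublinear time eigenvector approximation via column sampling. arXiv:2608.00840, 2026.

\bibitem{MAM} E.~Boahen, S.~Brugiapaglia, H.-H. Chou, M.~Iwen, and F.~Krahmer. Fast one-pass sparse approximation of the top eigenvectors of huge approximately low-rank matrices? Yes, $MAM^*$! arXiv:2507.17036, 2025.

\bibitem{CD} S.~Chenakkod and M.~Derezi\'nski. Accelerating power method with fast sketching for stronger low-rank approximation. arXiv:2605.09755, 2026.

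\bibitem{CNW} M.~B. Cohen, J.~Nelson, and D.~P. Woodruff. Optimal approximate matrix product in terms of stable rank. In \emph{ICALP}, 2016. arXiv:1507.02268.

\bibitem{CM} G.~Cormode and S.~Muthukrishnan. Combinatorial algorithms for compressed sensing. In \emph{SIROCCO}, pages 280--294, 2006.

\bibitem{DK} C.~Davis and W.~M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.}, 7(1):1--46, 1970.

\bibitem{DeVore} R.~A. DeVore. Deterministic constructions of compressed sensing matrices. \emph{J. Complexity}, 23:918--925, 2007.

\bibitem{EI} S.~C. Eisenstat and I.~C.~F. Ipsen. Relative perturbation techniques for singular value problems. \emph{SIAM J. Numer. Anal.}, 32(6):1972--1988, 1995.

\bibitem{FR} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{GPW} A.~C. Gilbert, J.~Y. Park, and M.~B. Wakin. Sketched SVD: Recovering spectral features from compressive measurements. arXiv:1211.0361, 2012.

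\bibitem{GVL} G.~H. Golub and C.~F. Van Loan. \emph{Matrix Computations}. Johns Hopkins University Press, third edition, 1996.

\bibitem{JW} M.~Jirak and M.~Wahl. Relative perturbation bounds with applications to empirical covariance operators. arXiv:1802.02869, 2018.

\bibitem{KN} D.~M. Kane and J.~Nelson. Sparser Johnson--Lindenstrauss transforms. \emph{J. ACM}, 61(1), Article 4, 2014.

\bibitem{MW} N.~Menand and E.~Waingarten. Locally approximating the top eigenvector of bounded entry matrices. arXiv:2607.08556, 2026.

\bibitem{NT} D.~Needell and J.~A. Tropp. CoSaMP: Iterative signal recovery from incomplete and inaccurate samples. \emph{Appl. Comput. Harmon. Anal.}, 26(3):301--321, 2009. arXiv:0803.2392.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{TroppSRHT} J.~A. Tropp. Improved analysis of the subsampled randomized Hadamard transform. \emph{Adv. Adapt. Data Anal.}, 3:115--126, 2011.

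\bibitem{TroppUF} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12(4):389--434, 2012.

\bibitem{Wahl} M.~Wahl. On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460, 2019.

\bibitem{WS} C.~K.~I. Williams and M.~Seeger. Using the Nystr\"om method to speed up kernel machines. In \emph{Advances in Neural Information Processing Systems 13}, 2001.

\end{thebibliography}

\end{document}
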